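\documentclass{article}
\usepackage{amssymb,amsmath,theorem}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\def\punct{\refstepcounter{punct}\thepunct.\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\sm{\smallskip}
\def\ov{\overline}\def\wh{\widehat}
\def\la{\langle}\def\ra{\rangle}
\def\le{\leqslant}\def\ge{\geqslant}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}
\def\frg{\mathfrak g}\def\frh{\mathfrak h}\def\fra{\mathfrak a}
\def\frt{\mathfrak t}\def\frm{\mathfrak m}\def\frp{\mathfrak p}
\def\frk{\mathfrak k}\def\frs{\mathfrak s}\def\frgl{\mathfrak{gl}}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cL{\mathcal L}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cP{\mathcal P}
\def\cV{\mathcal V}
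\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\Res}{\mathop{\mathrm{Res}}\nolimits}
\newcommand{\res}{\mathop{\mathrm{res}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}

\begin{document}

\begin{center}
\Large\bf
The Fourier transform for a reductive subgroup $H\subset G$
and the action of the overalgebra $\frg$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Let $\pi$ be an irreducible unitary representation of a real reductive
group $G$, and let $H$ be a reductive subgroup. We write the action of the Lie
algebra $\frg$ in the spectral decomposition of $\pi|_H$, with no conditions on
the pair, on the representation, or on multiplicities. Fourier transforms of
test vectors continue meromorphically, and each element of $\frg$ acts by a
finite sum of shifts of the spectral parameter across the contour of
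integration. On the most continuous series this is the whole formula; on the
other series residues are added. This answers a question of Neretin. The same
formula gives an operational calculus on every unimodular algebraic homogeneous
space of $H$.}

\section{The statement of results}

{\bf\punct The group $H$.}
By a {\it real reductive group} we mean an open subgroup in the group of real
points of a connected reductive algebraic group. Let $H$ be such a group,
$H=NAK$ its Iwasawa decomposition, $M$ the centralizer of $A$ in $K$, and $\frt$
a Cartan subalgebra of $\frm$. Consider the real space
$$E=(i\frt\oplus\fra)^*.$$
It contains the lattice $\Gamma$ of characters of the corresponding algebraic
torus and carries the Weyl group $W$ of $\frh_\C$. Let $\theta$ be the involution
of $E$ equal to $1$ on $(i\frt)^*$ and to $-1$ on $\fra^*$. Fix an inner product
on $E$ invariant under $W$ and $\theta$, and extend it bilinearly to $E_\C$. Put
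$$\lambda^*=\theta\ov\lambda,\qquad f^*(\lambda)=\ov{f(\lambda^*)}.$$
A {\it tube} is a subset of $E_\C$ of the form $|\Re\lambda|<R$.

We identify the center $Z$ of the enveloping algebra $U(\frh_\C)$ with the algebra
of $W$-invariant polynomials on $E_\C$. The infinitesimal character $\chi_\tau$ of
an irreducible representation $\tau$ is then a $W$-orbit in $E_\C$. The following
facts are standard, see \cite{Kna}, \cite{Wal}. Each orbit corresponds to finitely
many $\tau$. For unitary $\tau$ we have $\chi_\tau^*=\chi_\tau$. The infinitesimal
characters of the unitary representations containing a given $K$-type lie in a tube.

\sm

{\bf\punct Flats and contours.}
Take finitely many affine functions $l$ on $E_\C$ whose linear parts are integer
on $\Gamma$. The family $\cA$ of all hyperplanes $l=m$, where $m\in\Z$, is called
an {\it arrangement}. It is invariant under shifts by $\Gamma$. We always complete
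it to a $W$-invariant family. A {\it flat} is a nonempty intersection of
hyperplanes of $\cA$, or the whole $E_\C$. A tube meets only finitely many flats.

A flat $L$ is a translate of the complexification of a subspace $V_L\subset E$.
A point of $L$ is {\it generic} if every hyperplane of $\cA$ passing through it
contains $L$. A {\it contour} in $L$ is a set $\lambda_0+iV_L$ with
$\lambda_0\in L$; we equip it with the Euclidean measure $d\lambda$. Let $c_L$ be
the point of $\Re L$ nearest to the origin. The {\it central contour} is
$$L^0=\{\lambda\in L:\ \Re\lambda=c_L\}.$$
Denote by $\cM(L)$ the space of meromorphic functions $\omega$ on $L$ with the
following property. For each tube there is a product $q$ of factors $l-m$, not
identically zero on $L$, such that $q\omega$ is holomorphic and rapidly decreasing
in this tube.

\sm

{\bf\punct Overgroup.\label{ss:over}}
Let $G$ be a real reductive group containing $H$ as an algebraic subgroup, and let
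$\pi$ be an irreducible unitary representation of $G$. Let $K_G\supset K$ be a
maximal compact subgroup of $G$, and $\Xi$ the space of $K_G$-finite vectors.
Denote by $\cH$ the space of functions in $C_0^\infty(H)$ that are $K$-finite on
both sides. Our {\it test vectors} are the elements of the dense subspace
$$\cV=\mathrm{span}\,\{\pi(\psi)\xi:\ \psi\in\cH,\ \xi\in\Xi\}.$$

Put $F=\frg_\C$, regard it as an $H$-module, and denote by $\Delta\subset\Gamma$
the set of its weights. Let $X_b$ be a basis of $F$. For $X\in F$ write
$h^{-1}\cdot X=\sum a_b(h)X_b$. Then
\begin{equation}
X\,\pi(\psi)\xi=\sum_b\pi(a_b\psi)\,X_b\xi.
\label{eq:X-psi}
\end{equation}
Hence the overalgebra preserves $\cV$.

\sm

{\bf\punct The Fourier transform.}
Decompose $\pi|_H$ into irreducible representations $\tau$. For a $W$-invariant
function $f$ on $E_\C$, denote by $f(Z)$ the operator that acts in $\tau$ as the
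scalar $f(\chi_\tau)$. Shifts across a contour make sense only if the spectral
data are analytic, so we need the following preparatory statement.

\begin{theorem}\label{th:cont}
There is an arrangement $\cA$ with the following property. For any $v$, $w\in\cV$
there is a unique $W$-invariant collection of functions
$B_L(v,w;\cdot)\in\cM(L)$, holomorphic on $L^0$ and equal to zero for all but
finitely many flats $L$, such that
\begin{equation}
\la f(Z)v,w\ra=\sum_L\int_{L^0}f(\lambda)\,B_L(v,w;\lambda)\,d\lambda
\label{eq:planch}
\end{equation}
for all bounded $W$-invariant Borel functions $f$.
\end{theorem}

We say that $L$ belongs to the {\it spectrum} if $B_L$ is not identically zero.
Thus $\pi|_H$ is a direct integral over the central contours of these flats, taken
modulo $W$. Up to a constant factor, $B_L(v,w;\lambda)$ is the inner product of
the components of $v$ and $w$ at $\lambda$. The component of $v$ can therefore be
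identified with the antilinear functional
$$\wh v_L(\lambda):\ w\mapsto B_L(v,w;\lambda).$$
We call the collection of functions $\wh v_L$ the {\it Fourier transform} of $v$.
In this form it is defined at all generic points of $L$, and not only on the contour.

An operator $u$ having a formal adjoint $u^*$ on $\cV$ acts on antilinear
functionals by $(u\Psi)(w)=\Psi(u^*w)$. By the uniqueness in Theorem \ref{th:cont},
the map $v\mapsto\wh v_L(\lambda)$ commutes with $\frh$ and $K$. Its image
$\cF_L(\lambda)$ is an $(\frh,K)$-module with infinitesimal character $\lambda$.
We call it the {\it fiber} at $\lambda$.

\sm

{\bf\punct Formulas.\label{ss:formulas}}
Let $x_j$ be a basis of the lattice dual to $\Gamma$. Add to the functions defining
$\cA$ all nonzero differences $x_j\circ y-x_j\circ y'$, where $y$, $y'\in W$.
Then the coincidences among the points $y(\lambda+\alpha)$, where $y\in W$,
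$\alpha\in\Delta$, are the same for all generic $\lambda$ in a given flat.

Put $n=|W|\,|\Delta|$. Two functions {\it agree to order $n$} at a point if their
Taylor expansions there coincide in degrees $<n$. For $\alpha\in\Delta$ and generic
$\lambda\in L$, let $s$ be the number of $\beta\in\Delta$ such that
$\lambda+\beta\in W(\lambda+\alpha)$. Let $\Pi_\alpha(\lambda)\in Z$ be an invariant
polynomial that agrees to order $n$ with the constant $1/s$ at $\lambda+\alpha$, and
with $0$ at each point $\lambda+\beta\notin W(\lambda+\alpha)$. It is found by
interpolation, is rational in $\lambda\in L$, and does not involve $\pi$.
Define {\it shift operators} by
$$
\bigl(T_\alpha(X)\wh v\bigr)_L(\lambda)
=\Pi_\alpha(\lambda-\alpha)\,X\,\wh v_{L-\alpha}(\lambda-\alpha).
$$
The result does not depend on the choice of $\Pi_\alpha$ (Lemma \ref{l:jets}).

Let $L''$ be a flat of codimension one in $L'$, and let $e\in V_{L'}$ be a unit
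vector orthogonal to $V_{L''}$. For $\omega\in\cM(L')$ and $\lambda\in L''$ denote by
$\res_{L''}\omega(\lambda)$ the residue of $\omega(\lambda+te)$ at $t=0$. An
{\it iterated residue} from $L'$ to $L$ is a composition of such operations along a
chain of flats. Our main result is the following theorem.

\begin{theorem}\label{th:main}
{\rm a)} For any $X\in F$, $v\in\cV$, and any flat $L$,
\begin{equation}
\wh{Xv}_L=\sum_{\alpha\in\Delta}\bigl(T_\alpha(X)\wh v\bigr)_L
+\sum_{\alpha\in\Delta}\ \sum_{L'\supsetneq L}
\Res^\alpha_{L',L}\bigl(T_\alpha(X)\wh v\bigr)_{L'}.
\label{eq:main}
\end{equation}
Here $\Res^\alpha_{L',L}$ is a linear combination of iterated residues from $L'$ to
$L$ with constant coefficients. It is determined by the geometry of $\cA$ and does
not depend on $v$ and $X$.

{\rm b)} Let $L$ have the maximal dimension occurring in the spectrum. Then
\begin{equation}
\wh{Xv}_L(\lambda)=\sum_{\alpha\in\Delta}
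\Pi_\alpha(\lambda-\alpha)\,X\,\wh v_{L-\alpha}(\lambda-\alpha).
\label{eq:top}
\end{equation}
For generic $\lambda$ the coefficient
$X\otimes\Psi\mapsto\Pi_\alpha(\lambda-\alpha)X\Psi$ is an $(\frh,K)$-intertwining
operator
\begin{equation}
F\otimes\cF_{L-\alpha}(\lambda-\alpha)\to\cF_L(\lambda).
\label{eq:coef}
\end{equation}
\end{theorem}

So the Fourier transform of $Xv$ at $\lambda$ depends only on the germs of the
Fourier transform of $v$ at the points $\lambda-\alpha$. The weights $\alpha$ are
real, while the contours have imaginary directions. The residues in
(\ref{eq:main}) are those collected when a shifted contour is moved back past $L$;
the exact rule is given in Subsections \ref{ss:res}--\ref{ss:verify}.

If the fibers are sums of principal series representations in general position,
then the components of (\ref{eq:coef}) are differential operators on the flag
manifold, see Subsection \ref{ss:mult}. In this case (\ref{eq:top}) is a
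differential-difference operator in the usual sense. If the numbers
$\la\lambda+\beta,\lambda+\beta\ra$, $\beta\in\Delta$, are distinct, then
$\Pi_\alpha(\lambda)$ can be replaced by
$$
\prod_{\beta\in\Delta,\ \beta\ne\alpha}
\frac{\Omega-\la\lambda+\beta,\lambda+\beta\ra}
{\la\lambda+\alpha,\lambda+\alpha\ra-\la\lambda+\beta,\lambda+\beta\ra},
$$
where $\Omega\in Z$ is the Casimir element, $\Omega(\mu)=\la\mu,\mu\ra$.

The formula without residues already gives a faithful model of $\cV$.

\begin{theorem}\label{th:faithful}
Suppose that $\pi$ is irreducible under the identity component of $G$. Let $L_0$ be
a flat of maximal dimension in the spectrum. Let $\cL$ be the family of flats
$y(L_0+\gamma)$, where $y\in W$ and $\gamma$ ranges in the lattice generated by
$\Delta$. Then a vector $v\in\cV$ is determined by the functions $\wh v_L$,
$L\in\cL$. Each flat of the spectrum is contained in a flat $L\in\cL$ that also
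belongs to the spectrum.
\end{theorem}

{\bf\punct Remarks on the problem and on earlier work.}
The problem of transferring an overalgebra to a Plancherel decomposition is due to
Neretin \cite{N1}. He solved it for the tensor product of a highest and a lowest
weight representation of $\SL_2(\R)$. Molchanov treated several cases of rank one,
see \cite{Mol}. Neretin then obtained formulas for restrictions from
$\GL_{n+1}(\C)$ to $\GL_n(\C)$ in \cite{N2}, and for the overalgebra $\frgl_4$ on
$\GL_2(\R)$ and $\GL_2(\C)$ in \cite{N3}. These solutions use explicit integral
kernels, and all of them contain shifts across the contour. The expectation that
the problem is always solvable is stated in \cite{N3} and \cite{N4}; see also the
survey \cite{N5}.

Theorem \ref{th:main} confirms this for all reductive pairs. It includes tensor
products of arbitrary irreducible unitary representations ($G=H\times H$),
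restrictions with infinite multiplicities, and restrictions with mixed spectrum.
It also predicts which shifts occur. For instance, in \cite{N3} we have
$G=\GL_4(\R)$ and $H=\GL_2(\R)\times\GL_2(\R)$. The two-dimensional flats of the
spectrum are the $W$-images of $\{(\mu_1,\mu_2;-\mu_1,-\mu_2)\}$. Exactly four roots
of $\frgl_4$ carry this flat to a flat of the spectrum, and they give the four
shifts $\mu_j\mapsto\mu_j\pm1$ found there.

We do not evaluate the densities $B_L$. In Neretin's question they are assumed to
be known. If they are, and the multiplicities are finite, then the matrix of
(\ref{eq:coef}) on a given $K$-type is obtained from finitely many densities by
inverting a Gram matrix. We do not claim that its entries are rational in $\lambda$.

The algebraic side of our argument is classical. Tensoring with $F$ shifts
infinitesimal characters by weights of $F$ (Kostant \cite{Kos}, Bernstein and
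Gelfand \cite{BG}). This underlies the step operators of Mickelsson and Zhelobenko
\cite{Zhe}, and Kobayashi's work on translation of symmetry breaking operators
\cite{Kob}. Kitagawa \cite{Kit} showed that the $Z$-support of an irreducible
$\frg$-module is, modulo $W$, a union of parallel affine subspaces;
Theorem \ref{th:faithful} is an analytic counterpart of his result. What has to be
added is that the Plancherel data at $\lambda$ and $\lambda-\alpha$ are linked by
analytic continuation. For this we use Bernstein's method of complex powers
\cite{Ber}, and continuation in an auxiliary parameter, as in the theory of Berezin
kernels \cite{N0}. The combination of contour shifts with positivity goes back to
Langlands, and our version is close to those of Heckman and Opdam \cite{HO} and
Opdam \cite{Opd}. The residue operators are of the kind used in \cite{JK} and
\cite{BS}.

\sm

{\bf\punct Homogeneous spaces.}
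Let $S$ be the intersection of $H$ with a real algebraic subgroup, and suppose that
$H/S$ has an invariant measure. Take $\pi=L^2(H/S)$. Let $\Xi$ be the space of
distributions supported at the base point, and define $\cV$ as above. It consists of
the functions $hS\mapsto\int_S\psi(hs)\,ds$, where $\psi\in\cH$. Every algebraic
differential operator on the complexification of $H/S$ lies in a finite-dimensional
$H$-invariant space $F$ of such operators. Let $\Delta$ be the set of weights of $F$.

\begin{theorem}\label{th:hom}
Theorems {\rm\ref{th:cont}} and {\rm\ref{th:main}} hold for $L^2(H/S)$ and for any
such space $F$.
\end{theorem}

For the group $\GL_2(\R)$ an operational calculus of this kind was obtained in
\cite{N4}. Here $H/S$ need not be symmetric or spherical.

\section{The continuation of the Fourier transform}

In this section we prove Theorem \ref{th:cont}.

\sm

{\bf\punct Preliminary remarks.}
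Denote by $\cP$ the algebra of entire functions on $E_\C$ that satisfy an estimate
$|f(\lambda)|\le C(1+|\lambda|)^ke^{R|\Re\lambda|}$. It contains the polynomials and
the exponentials $e^{\la\lambda,x\ra}$, $x\in E$. Let $f^W$ be the average of $f$
over $W$, and $\cP^W$ the subalgebra of invariants.

Arthur's multiplier theorem (\cite{Art}, Theorem III.4.2) says that for $f\in\cP^W$
and $\psi\in\cH$ there is $f\cdot\psi\in\cH$ such that
$\tau(f\cdot\psi)=f(\chi_\tau)\tau(\psi)$ for all irreducible admissible $\tau$.
Therefore
\begin{equation}
f(Z)\,\pi(\psi)\xi=\pi(f\cdot\psi)\xi,
\label{eq:arthur}
\end{equation}
and $f(Z)$ preserves $\cV$.

Let a function $\omega$ be holomorphic in a tube, and let $(l-m)\omega$ be rapidly
decreasing, or polynomially bounded. By the maximum principle on discs transversal to
the hyperplane, $\omega$ has the same property in any smaller tube. So in the
definition of $\cM(L)$ we can omit the factors of $q$ that do not correspond to
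poles. In particular, if $\omega\in\cM(L)$ is holomorphic on a contour, then it is
holomorphic and rapidly decreasing on all nearby contours. A contour is {\it generic}
if all its points are generic. Such contours are dense.

A {\it contour functional} on $\cP$ is a finite sum of terms
$$f\mapsto\int_C\omega(\lambda)\,Df(\lambda)\,d\lambda,$$
where $C$ is a contour in a flat $L$, the function $\omega\in\cM(L)$ is holomorphic on
$C$, and $D$ is a differential operator on $E_\C$ with constant coefficients. Its
{\it dimension} is the maximal dimension of these flats; the empty sum has dimension
$-1$.

\begin{lemma}\label{l:shift}
Replacing $C$ by another contour in $L$, on which $\omega$ is holomorphic, changes
such a term by a contour functional of dimension $<\dim L$.
\end{lemma}

{\sc Proof.} We may assume that both contours are generic. Join their real parts by
a path in $\Re L$ that crosses the real hyperplanes $\Re l=m$ one at a time. Between
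crossings the integral does not change. At a crossing, apply the Cauchy theorem in the
normal variable $t$. Each hyperplane $L''$ lying over the real one contributes
\begin{equation}
\pm2\pi\int_{C''}\res_{L''}(\omega\,Df)\,d\lambda
=\pm2\pi\sum_{j\ge0}\frac1{j!}\int_{C''}\res_{L''}(t^j\omega)\cdot
\partial_t^jDf\,d\lambda,
\label{eq:cross}
\end{equation}
where $C''$ is a generic contour in $L''$. The sum is finite, and its coefficients
belong to $\cM(L'')$ by the Cauchy inequalities. \hfill$\square$

\sm

Choose affine coordinates $t_1$, $t_2$, \dots\ along $V_L^\bot$ that vanish on $L$.
By Lemma \ref{l:shift} and integration by parts, the terms of a contour functional
that sit on $L$ can be written, modulo terms on flats strictly inside $L$, in the
{\it normal form}
$$\ell_L(f)=\sum_\gamma\int_C\omega_\gamma\,\partial_t^\gamma f\,d\lambda .$$

\begin{lemma}\label{l:normal}
Let $Q$ be a polynomial that is not identically zero on $L$. If $\ell_L(Qf)=0$ for
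all $f\in\cP$ vanishing on $L$, then $\omega_\gamma=0$ for $\gamma\ne0$. If this
holds for all $f\in\cP$, then also $\omega_0=0$.
\end{lemma}

{\sc Proof.} Take $\gamma$ of maximal length with $\omega_\gamma\ne0$, and put
$f=t^\gamma e^{\la\lambda,x\ra}$. Then $\ell_L(Qf)$ is, up to a nonzero factor, the
Fourier transform of the function $Q\omega_\gamma$ on $C$. It cannot vanish for all
$x$. \hfill$\square$

\sm

{\bf\punct Complex powers.}
Let $Y$ be a union of connected components of the set of real points of a smooth
affine variety. We regard distributions as functionals on $C_0^\infty(Y)$, so they form
a right module over the algebra $D(Y)$ of algebraic differential operators. A
distribution is {\it tempered} if it is bounded by a seminorm $\sum\sup|D_j\psi|$ with
finitely many $D_j\in D(Y)$. Recall that holonomicity is preserved by direct and
inverse images, external products, and subquotients, see \cite{HTT}.

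\begin{lemma}\label{l:hol}
The distributions $\Phi_{\xi,\eta}(\psi)=\la\pi(\psi)\xi,\eta\ra$, where $\xi$,
$\eta\in\Xi$, lie in one holonomic $D(H)$-module $\cN$ consisting of tempered
distributions.
\end{lemma}

{\sc Proof.} This is known, cf.\ \cite{Li}; we recall the argument. Products of
polynomials on $G$ and matrix elements $\la\pi(g)\xi,\eta\ra$ span a $D(G)$-module. It
is generated by finitely many matrix elements. They are $K_G$-finite on both sides and
are eigenfunctions of the center of $U(\frg_\C)$. Let $\frg=\frk_G\oplus\frp$ be the
Cartan decomposition. The characteristic variety consists of pairs $(g,u)$ for which
$u$ and $\Ad(g)u$ are nilpotent elements of $\frp_\C$. There are finitely many
nilpotent orbits $O$ in $\frg_\C$, and $\dim(O\cap\frp_\C)\le\frac12\dim O$, see
\cite{KR}. The pairs with $u\in O$ form a set of dimension at most
$$\tfrac12\dim O+\tfrac12\dim O+(\dim G-\dim O)=\dim G.$$
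So the module is holonomic. The restrictions of its elements to $H$ form a quotient of
its inverse image. They are tempered, because matrix elements are bounded.
\hfill$\square$

\sm

Embed $Y$ as a closed subset in $\R^N$ and put $\varrho=1+|x|^2$.

\begin{lemma}\label{l:powers}
Let $\cN$ be a holonomic module of tempered distributions on $Y$, and let
$g_1,\dots,g_r$ be polynomials positive on $Y$. For $\Phi\in\cN$ and a polynomial $p$,
the function
$$\Phi\bigl(p\,\varrho^{-s}g_1^{z_1}\cdots g_r^{z_r}\bigr),\qquad
\Re s>C(1+|\Re z|),$$
continues meromorphically to $\C^{1+r}$. In each tube it becomes holomorphic and
polynomially bounded after multiplication by a product of factors $l(s,z)-m$, where
$m\in\Z$. The affine functions $l$ have integer linear parts and range in a finite set
that does not depend on $\Phi$ and $p$.
\end{lemma}

{\sc Proof.} A differential operator transforms $p\varrho^{-s}g^z$ into a sum of similar
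expressions with integer shifts of $s$, $z$ and with coefficients polynomial in $s$, $z$.
Since $\cN$ is finitely generated, it is enough to consider one $\Phi$ and arbitrary $p$.

Put $u_0=1/\varrho$ and $u_j=g_j/\varrho^k$, where $k$ is large. These functions are real
analytic on $\R\mathbb P^N$, and therefore bounded. By the \L ojasiewicz inequality each
$u_j$ is bounded below on $Y$ by a multiple of a power of $u_0$. Hence, for a smooth
function $\vartheta$ on $\R\mathbb P^N$, the expression
$U(\zeta,\vartheta)=\Phi(u^\zeta\vartheta)$ is holomorphic in a domain
\begin{equation}
\Re\zeta_0>C\Bigl(1+\sum_{j\ge1}\max(0,-\Re\zeta_j)\Bigr),
\label{eq:domain}
\end{equation}
and it grows polynomially in imaginary directions. Our function is $U(\zeta,\vartheta)$
with $\vartheta=p/\varrho^{k'}$, after an integer affine change of variables.

We use Sabbah's theorem (\cite{Sab}, see also \cite{Mai}). Let $\Phi$ be a section of a
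holonomic module on a complex manifold, and let $u_j$ be holomorphic functions. Then near
each point there is a relation
$$b(\zeta)\,\Phi u^\zeta=\Phi u^{\zeta+\mathbf 1}P(\zeta),\qquad\mathbf 1=(1,\dots,1),$$
where $P$ is a differential operator polynomial in $\zeta$, and $b\ne0$ is a product of
affine functions with integer linear parts.

Apply this to the direct image of $\cN$ in $\C\mathbb P^N$. The relation gives an identity
of distributions on the finite part of each of our neighborhoods. For large $\Re\zeta_0$
it can also be applied to test functions that do not vanish at infinity: multiply them by
a cutoff $\chi(\varrho/t)$ and let $t\to\infty$. A finite partition of unity on
$\R\mathbb P^N$ now gives
$$b(\zeta)\,U(\zeta,\vartheta)=U\bigl(\zeta+\mathbf 1,P(\zeta)\vartheta\bigr)$$
with $b$ of the same form and with a global operator $P(\zeta)$. A shift by a large multiple
of $\mathbf 1$ carries any tube into (\ref{eq:domain}). So iteration proves the lemma.
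\hfill$\square$

\sm

{\bf\punct The spectral measure as a contour functional.}

\begin{lemma}\label{l:contour}
There is an arrangement such that for all $\Phi\in\cN$ and $\psi\in\cH$ the map
$f\mapsto\Phi(f^W\cdot\psi)$ is a contour functional.
\end{lemma}

{\sc Proof.} Since arrangements are $W$-invariant, it suffices to find a contour functional
that has the required values on $f\in\cP^W$.

\sm

a) Harish-Chandra's inversion formula (\cite{HC}; see also \cite{Wal}, Chapter 13, and
\cite{Kna}, Theorem 13.11) gives
\begin{equation}
(f\cdot\psi)(h)=\sum_{P,\sigma}\int_{i\fra_P^*}f(\Lambda_\sigma+\nu)\,
\tr\bigl(\pi_{\sigma,\nu}(\psi)\pi_{\sigma,\nu}(h^{-1})\bigr)\,p_\sigma(\nu)\,d\nu .
\label{eq:HC}
\end{equation}
Here $P=M_PA_PN_P$ ranges in a finite set of standard parabolic subgroups, $\sigma$ is a
discrete series representation of $M_P$, and $\pi_{\sigma,\nu}$ is the induced
representation. Its infinitesimal character is $\Lambda_\sigma+\nu$, and all
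$\Lambda_\sigma$ lie in a lattice commensurable with $\Gamma$. The density $p_\sigma$ is
holomorphic on $i\fra_P^*$. It is a polynomial in $\nu$ and in the functions
$\tan\frac\pi2\la\nu,\alpha^\vee\ra$, $\cot\frac\pi2\la\nu,\alpha^\vee\ra$, where $\alpha$
are roots.

As $\psi$ is $K$-finite, only finitely many $\sigma$ contribute, and the trace is a finite
sum of products of matrix elements. The matrix elements of $\pi_{\sigma,\nu}(\psi)$ are
entire and rapidly decreasing in tubes.

\sm

b) By Casselman's theorem, $\sigma$ embeds in a principal series representation of $M_P$. So
$\pi_{\sigma,\nu}$ embeds in a principal series representation of $H$ with parameter
$\nu_\sigma+\nu$, and in the compact picture this embedding does not depend on $\nu$. We
choose $\Lambda_\sigma$ with $\fra$-component $\nu_\sigma$. Write the Iwasawa decomposition
as $g\in N\,a(g)\,\mathsf k(g)$. A matrix element of $\pi_{\sigma,\nu}(h^{-1})$ is a finite
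sum of integrals
$$\int_Ka(kh^{-1})^{\nu_\sigma+\nu+\rho}\,e\bigl(\mathsf k(kh^{-1})\bigr)\,e'(k)\,dk$$
with $K$-finite functions $e$, $e'$ on $K$ that do not depend on $\nu$.

Left $N$-invariant polynomials on $H$ separate the cosets of $N$, and hence the points of
$K$. By the Stone--Weierstrass theorem their restrictions to $K$ give all $K$-finite
functions. Splitting such a polynomial into $A$-eigenfunctions, we get
$e(\mathsf k(g))=\sum_\gamma p_\gamma(g)a(g)^{-\gamma}$, where $p_\gamma$ are polynomials
and $\gamma$ are restrictions to $\fra$ of elements of $\Gamma$. Next, take a basis
$\gamma_1,\dots,\gamma_r$ of $\fra^*$ consisting of highest restricted weights of algebraic
representations. Each $a(g)^{2\gamma_j}$ is the squared norm of the translate of a highest
covector, so it is a positive polynomial.

Realize $H$ by matrices so that $K$ is orthogonal, and embed $Y=H\times K$ in $\R^N$ by
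$(h,h^{-1},k)$. Then $\varrho$ depends only on $h$. Apply Lemma \ref{l:powers} to the module
generated by $\cN$ and $dk$, with $g_j=a(kh^{-1})^{2\gamma_j}$. For large $\Re s$ we can
apply $\Phi\varrho^{-s}$ under the integral sign in (\ref{eq:HC}). We obtain
$$
\Phi\bigl(\varrho^{-s}(f\cdot\psi)\bigr)=\sum_{P,\sigma}
\int_{\Lambda_\sigma+i\fra_P^*}f(\lambda)\,\omega_\sigma(s,\lambda)\,d\lambda,
$$
and $s^{-1}e^{s^2}\omega_\sigma\in\cM\bigl(\C\times(\Lambda_\sigma+\fra_{P,\C}^*)\bigr)$ for
a suitable arrangement in $\C\times E_\C$. Indeed, a factor $l-m$ from Lemma \ref{l:powers}
that vanishes on the whole of this subspace meets the domain of convergence, so it can be
omitted. All the shifts and subspaces involved are rational with bounded denominators. Hence
the arrangement does not depend on $\Phi$ and $\psi$. We include in it the hyperplanes
$s\in\Z$.

\sm

c) For large $s_0$ put
$$\varphi(t)=\frac1{2\pi i}\int_{\Re s=s_0}t^se^{s^2}\,\frac{ds}s .$$
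As $t\to+\infty$, this function tends to $1$, and $(t\,d/dt)^k\varphi\to0$ for $k\ge1$. Since
$f\cdot\psi$ has compact support,
$$\Phi(f\cdot\psi)=\lim_{t\to\infty}\Phi\bigl(\varphi(t/\varrho)\,(f\cdot\psi)\bigr).$$
By b), the expression under the limit is the value at $t^sf(\lambda)$ of a contour
functional on $\C\times E_\C$.

If $s$ is not constant on a flat, move the contour to the domain $\Re s<0$. Do the same with
the new terms given by Lemma \ref{l:shift}. The terms with $\Re s<0$ tend to zero. The others
sit on flats with constant $s$ and give a finite sum
$$\sum_{j,k}t^{s_j}(\log t)^k\,\ell_{j,k}(f),\qquad\Re s_j\ge0 .$$
This sum has a limit, and so it equals its term with $s_j=0$, $k=0$. That term is a contour
functional for the arrangement induced on $s=0$. \hfill$\square$

\sm

{\bf\punct Positivity.}

\begin{lemma}\label{l:pos}
Let $\mu$ be a $W$-invariant positive measure on $E_\C$ with finite moments. Suppose that it
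is supported by a tube and by the set $\{\lambda:\lambda^*\in W\lambda\}$, and that
$\ell(f)=\int f\,d\mu$ is a contour functional. Then $\mu$ is a finite sum of measures
$\omega_L\,d\lambda$ on central contours $L^0$, where $\omega_L\in\cM(L)$ is holomorphic on
$L^0$.
\end{lemma}

{\sc Proof.} Note that $f^*=\ov f$ on the support of $\mu$ for $f\in\cP^W$. We use induction
on the dimension $d$ of $\ell$; for $d=-1$ we have $\mu=0$. Write
$$\ell=\sum_{L\in\cL}\ell_L+\ell',$$
where $\cL$ is a finite $W$-invariant family of $d$-dimensional flats, each $\ell_L$ is in
normal form with coefficients $\omega_{L,\gamma}$, and $\dim\ell'<d$. Fix a tube containing
all their contours and all $L^0$.

Choose an invariant polynomial $Q_0$ that vanishes to high order on the following subspaces:
the flats of $\ell'$, the pairwise intersections of flats from $\cL$, and the polar
hyperplanes of the $\omega_{L,\gamma}$ that meet the tube. All of them have dimension $<d$. So
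we can require that $Q_0$ is not identically zero on any $L$ or $L^*$, where $L\in\cL$. Put
$Q=Q_0Q_0^*$. Then $Q\mu$ is a positive measure, and $\ell'(Qf)=0$ for all $f$.

\sm

a) Let $P$ be an invariant polynomial vanishing to high order on all $L\in\cL$. Then
$\int|P|^2Q\,d\mu=\ell(PP^*Q)=0$. Hence $Q\mu$ is supported by the union of these flats.

\sm

b) Fix $L\in\cL$. Let $P_1$ be a polynomial that vanishes to high order on the other flats of
$\cL$ and is not identically zero on $L$. If $f$ vanishes on $L$, then by a) we have
$\ell_L(P_1Qf)=\int P_1Qf\,d\mu=0$. By Lemma \ref{l:normal}, only the coefficient
$\omega_L:=\omega_{L,0}$ can be nonzero. The function $Q\omega_L$ has no poles in the tube.
Moving the contours, we get
\begin{equation}
\int fQ\,d\mu=\sum_{L\in\cL}\int_{L^0}fQ\,\omega_L\,d\lambda,\qquad f\in\cP.
\label{eq:Qmu}
\end{equation}

c) Let $\lambda_0$ lie in the support of $\mu$, and $Q(\lambda_0)\ne0$. It belongs to exactly
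one $L\in\cL$. We claim that $\lambda_0\in L^0$. Take an invariant polynomial $P$ with
$P(\lambda_0)\ne0$ that vanishes on the flats of $\cL$ not conjugate to $L$. For $x\in E$ put
$e(\lambda)=\sum_{y\in W}e^{\la y\lambda,x\ra}$. On the central contours conjugate to $L^0$ we
have $|\Re\lambda|=|c_L|$. So (\ref{eq:Qmu}) with $f=(ee^*)^kPP^*$ gives
$$\int|e|^{2k}|P|^2Q\,d\mu\le C\,\bigl(|W|\,e^{|c_L|\,|x|}\bigr)^{2k}.$$
Letting $k\to\infty$, we find that $|e(\lambda_0)|\le|W|\,e^{|c_L|\,|x|}$.

Now take $x=t\Re\lambda_0$ and let $t\to+\infty$. The dominant terms of $e(\lambda_0)$ are
those for which $y$ fixes $\Re\lambda_0$. They are all equal, and their absolute value is
$e^{t|\Re\lambda_0|^2}$. Therefore $|\Re\lambda_0|\le|c_L|$, and this means that
$\lambda_0\in L^0$.

\sm

d) Substitute $f=P_1e^{\la\lambda,x\ra}$ in (\ref{eq:Qmu}), with $P_1$ as in b). By c), we see
that the measures $P_1Q\mu$ and $P_1Q\,\omega_L\,d\lambda$ on $L^0$ have the same Fourier
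transform. At any point of $L$ where $Q\ne0$ some $P_1$ is nonzero. Hence the restriction of
$\mu$ to the set $Q\ne0$ is $\sum_L\omega_L\,d\lambda$.

In particular, $\omega_L$ is integrable on $L^0$. A polar hyperplane that meets $L^0$ does so
in real codimension one, and would give a nonintegrable singularity. So $\omega_L$ is
holomorphic on $L^0$. The remainder $\mu-\sum\omega_L\,d\lambda$ is the restriction of $\mu$ to
the set $Q=0$. It is positive and $W$-invariant. By Lemma \ref{l:shift} it is a contour
functional of dimension $<d$, and the induction hypothesis applies. \hfill$\square$

\sm

{\sc Proof of Theorem \ref{th:cont}.} Let $v\in\cV$. Lift its spectral measure from $E_\C/W$ to
a $W$-invariant measure $\mu$ on $E_\C$. It has finite moments, since $Z$ preserves $\cV$. It is
supported by a tube, since $v$ is $K$-finite. For $f\in\cP^W$ formula (\ref{eq:arthur}) gives
$$\bigl\la f(Z)\pi(\psi)\xi,\ \pi(\psi')\eta\bigr\ra
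=\Phi_{\xi,\eta}\bigl(f\cdot(\psi'^**\psi)\bigr),\qquad\psi'^*(h)=\ov{\psi'(h^{-1})}.$$
By Lemmas \ref{l:hol} and \ref{l:contour}, $\int f\,d\mu$ is a contour functional. Lemma
\ref{l:pos} gives (\ref{eq:planch}) for $w=v$, and polarization gives the general case. The
Euclidean measures on different central contours are mutually singular, and an element of
$\cM(L)$ is determined by its values on $L^0$. This implies uniqueness and $W$-invariance.
\hfill$\square$

\sm

Formula (\ref{eq:planch}) clearly remains valid for $f\in\cP^W$.

\section{Calculations}

{\bf\punct Multiplication by matrix elements.\label{ss:mult}}

\begin{lemma}\label{l:comm}
Let $f_k$, $g_k\in\cP^W$ be finitely many functions such that
$\sum_kf_k(\lambda+\alpha)g_k(\lambda)=0$ for all $\lambda\in E_\C$ and $\alpha\in\Delta$. Then
$\sum_kf_k(Z)\,X\,g_k(Z)=0$ on $\cV$ for all $X\in F$.
\end{lemma}

{\sc Proof.} The functions $a_b$ in (\ref{eq:X-psi}) are matrix elements of the dual module
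$F^*$. By (\ref{eq:X-psi}) and (\ref{eq:arthur}), it is enough to show that
\begin{equation}
\sum_kf_k\cdot\bigl(a\,(g_k\cdot\psi)\bigr)=0
\label{eq:on-group}
\end{equation}
for any such matrix element $a$ and any $\psi\in\cH$.

Let $I=I(\varepsilon,\nu)$ be a principal series representation, where $\varepsilon$ is an
irreducible representation of $M$ and $\nu\in\fra_\C^*$ is in general position. Let $\mu$ be its
infinitesimal character. The filtration of $F^*$ by $\fra$-weights $\beta$ gives a filtration of
$I\otimes F^*$ with quotients $I(\varepsilon\otimes F^*_\beta,\nu+\beta)$. Each quotient is a
direct sum of irreducible principal series representations. Their infinitesimal characters have
the form $\mu-\alpha$, $\alpha\in\Delta$. If two of these characters are conjugate for $\nu$ in
general position, then the conjugating element fixes $\fra^*$ pointwise, and the weights $\beta$
are equal. So the filtration splits.

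The operator $I(a\psi)$ is a matrix block of $(I\otimes F^*)(\psi)$. Apply $I$ to the left side of
(\ref{eq:on-group}). A summand of $I\otimes F^*$ with character $\mu-\alpha$ enters with the factor
$\sum_kf_k(\mu)g_k(\mu-\alpha)=0$. An element of $\cH$ annihilated by all such $I$ is zero.
\hfill$\square$

\sm

{\sc Remark.} The same argument splits $F\otimes I(\varepsilon,\nu)$. The projector to the part
with a given infinitesimal character is an element of $Z$, so it is a differential operator on the
flag manifold. This part is identified with a summand of the corresponding quotient of the
filtration by a pointwise map. By Schur's lemma, any intertwining operator
$F\otimes I(\varepsilon,\nu)\to I(\varepsilon',\nu+\beta)$ is a composition of these two maps and a
constant matrix. Thus it is a differential operator, as was claimed in Subsection
\ref{ss:formulas}.

\sm

{\bf\punct Interpolation.}

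\begin{lemma}\label{l:interp}
For $f\in\cP^W$ there are finitely many $z_k\in Z$ and $f_k\in\cP^W$ such that, for every
$\lambda$, the polynomial $\sum f_k(\lambda)z_k$ agrees with $f$ to order $n$ at all points of
$W(\lambda+\Delta)$.
\end{lemma}

{\sc Proof.} Apply Newton's interpolation formula to $f$ successively in each coordinate $x_j$. Use
the nodes $x_j(y(\lambda+\alpha))$, where $(y,\alpha)\in W\times\Delta$, each repeated $n$ times. We
get a polynomial $P_\lambda$ of bounded degree that agrees with $f$ to order $n$ on
$W(\lambda+\Delta)$.

By the Hermite--Genocchi formula, divided differences are averages of derivatives of $f$ over points
whose coordinates are convex combinations of the nodes. So the coefficients of $P_\lambda$, as
functions of $\lambda$, belong to $\cP$. They are $W$-invariant, because the system of nodes is
unchanged when $\lambda$ is replaced by $y\lambda$. It remains to replace $P_\lambda$ by
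$P_\lambda^W$. \hfill$\square$

\sm

Fix $v$, $w\in\cV$, $X\in F$, and a flat $L$. For generic $\lambda\in L$ define a linear functional
on polynomials by
$$
\kappa_\lambda(p)=\bigl(p^WX\,\wh v_L(\lambda)\bigr)(w)
=B_L\bigl(v,\,X^*(p^W)^*w;\,\lambda\bigr).
$$
We call the points of $W(\lambda+\Delta)$ {\it nodes}. As $\lambda$ moves in $L$, a node
$\mu=y(\lambda+\alpha)$ sweeps out the flat $y(L+\alpha)$.

\begin{lemma}\label{l:jets}
We have
$$\kappa_\lambda(p)=\sum_{\mu\in W(\lambda+\Delta)}(D_\mu p)(\mu),$$
where $D_\mu$ is a differential operator of order $<n$ with coefficients in $\cM(L)$. It contains
only derivatives in directions orthogonal to the flat swept out by $\mu$.
\end{lemma}

{\sc Proof.} Consider the graphs $\cG_{y,\alpha}=\{(\mu,\lambda):\mu=y(\lambda+\alpha)\}$ in
$E_\C\times E_\C$. First we show that
\begin{equation}
\kappa_\lambda\bigl(P(\cdot,\lambda)\bigr)=0
\label{eq:kill}
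\end{equation}
for any polynomial $P(\mu,\lambda)$ vanishing on all the graphs.

Suppose that $P=\sum p_i(\mu)q_i(\lambda)$ with $q_i\in Z$. The union of the graphs is invariant under
$W\times W$. So Lemma \ref{l:comm} gives $\sum p_i^WXq_i=0$ on $\cV$. The adjoint operator is also zero,
and $B_L(v,q_i^*w';\lambda)=q_i(\lambda)B_L(v,w';\lambda)$. This gives (\ref{eq:kill}). In general,
write $P=\sum P_jh_j(\lambda)$, where $h_j$ is a basis of the polynomial algebra over $Z$ and the $P_j$
are invariant in $\lambda$. The matrix $h_j(y\lambda)$ is invertible for regular $\lambda$. Hence each
$P_j$ vanishes on the graphs, and the previous case applies.

There are $n$ graphs. Take for $P$ a product of $n$ affine functions, one vanishing on each graph,
times an arbitrary polynomial in $\mu$. We see that $\kappa_\lambda$ annihilates all polynomials
vanishing to order $n$ at the nodes. This gives the required expression with operators of order $<n$.

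For distinct nodes $\mu$, $\mu'$ choose a coordinate $x_j$ that separates them, and put
$$
r_\mu=\prod_{\mu'\ne\mu}\frac{x_j-x_j(\mu')}{x_j(\mu)-x_j(\mu')},\qquad
e_\mu=1-(1-r_\mu^n)^n .
$$
The polynomial $e_\mu$ agrees to order $n$ with $1$ at $\mu$ and with $0$ at the other nodes. Its
denominators vanish only on hyperplanes of $\cA$. The coefficients of $D_\mu$ are, up to factorials, the
values of $\kappa_\lambda$ on products of $e_\mu$ and monomials centered at $\mu$. So they belong to
$\cM(L)$.

Finally, consider a node $y(\lambda+\alpha)$ and a vector $e\in V_L$. Put
$$t(\mu,\lambda)=\la\mu-y(\lambda+\alpha),\ ye\ra.$$
Suppose that $y'(\lambda+\alpha')=y(\lambda+\alpha)$ for generic $\lambda\in L$. Then $y'e=ye$. So on the
whole graph $\cG_{y',\alpha'}$ the function $t$ equals the constant $\la\alpha'-\alpha,e\ra$, and this
constant is zero, as we see by taking $\lambda\in L$. Multiply $t$ by affine functions that vanish on the
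remaining graphs and are nonzero at our point. Multiply also by $e_\mu$ and by an arbitrary polynomial.
Then (\ref{eq:kill}) shows that $D_\mu$ annihilates all multiples of $t$ at the node. Thus it contains no
derivative along $ye$. \hfill$\square$

\sm

One can take $\Pi_\alpha(\lambda)=s^{-1}\sum_{\mu\in W(\lambda+\alpha)}e_\mu^W$. The lemma shows that
$\kappa_\lambda(\Pi_\alpha(\lambda))$ does not depend on this choice. It also shows that $Z$ acts locally
finitely on $X\wh v_L(\lambda)$, and that $s\,\Pi_\alpha(\lambda)$ is the projector to the component with
generalized infinitesimal character $\lambda+\alpha$. By (\ref{eq:kill}), the operator
$\prod_\beta(\Omega-\la\lambda+\beta,\lambda+\beta\ra)$ annihilates $X\wh v_L(\lambda)$. This justifies
the formula with the Casimir element in Subsection \ref{ss:formulas}.

\sm

{\bf\punct Residues.\label{ss:res}}
Fix a flat $L$ and put $c=c_L$. If $L'\supset L$, then $c-c_{L'}\in V_{L'}$, and therefore
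$\la c_{L'}-c,c\ra=-|c_{L'}-c|^2$. There are finitely many such $L'$. So we can choose a vector
$x\in V_L^\bot$, close to $c$, such that
\begin{equation}
\la c_{L'}-c,x\ra\le0\quad\text{and}\quad x\notin V_{L'}^\bot\qquad\text{for all }L'\supsetneq L.
\label{eq:x}
\end{equation}

Let $C$ be a generic contour in a flat $L'\supset L$. We define an operator
$\Res^C_L:\cM(L')\to\cM(L)$ by induction. For $L'=L$ it is the identity. Otherwise move $C$, as in the
proof of Lemma \ref{l:shift}, to a generic contour on which $\la\Re\lambda-c,x\ra<0$. The path is chosen
once and for all. Put
$$\Res^C_L\omega=\sum\pm2\pi\,\Res^{C''}_L\bigl(\res_{L''}\omega\bigr),$$
where the sum is over the crossings (\ref{eq:cross}) with $L''\supset L$.

\begin{lemma}\label{l:extract}
Suppose that for all $f\in\cP$ we have an identity of contour functionals
$$
\sum_{L'}\int_{(L')^0}f\,\beta_{L'}\,d\lambda=\sum_j\int_{C_j}f\,\omega_j\,d\lambda+\ell'(f).
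$$
Here $C_j$ is a generic contour in a flat $L_j$, and each term of $\ell'$ contains a derivative of $f$ in
a direction orthogonal to its flat. Then
$$\beta_L=\sum_{j:\ L_j\supset L}\Res^{C_j}_L\omega_j .$$
\end{lemma}

{\sc Proof.} On the right side, move the contours in all flats strictly containing $L$ as described
above. We obtain terms of three kinds:

\sm

1) terms on flats that do not contain $L$;

2) terms on flats $L'\supsetneq L$, with $\la\Re\lambda-c,x\ra<0$ on the contour;

3) terms on $L$, which we write in normal form $\ell_L$, with coefficients $\omega_\gamma$ and with a
generic contour close to $L^0$.

\sm

For flats containing $L$, the derivatives that appear in (\ref{eq:cross}) have directions in $V_L^\bot$.
So does the derivative present in each term of $\ell'$. Hence terms containing these derivatives
contribute only to $\omega_\gamma$ with $\gamma\ne0$, and
$\omega_0=\sum\Res^{C_j}_L\omega_j$.

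Take a polynomial $Q$, not identically zero on $L$, that vanishes to high order on all flats that occur on
either side and do not contain $L$. Fix $\lambda_0\in L$ and substitute
$$Q(\lambda)\,f(\lambda)\,e^{t\la\lambda-\lambda_0,x\ra}$$
for $f$. The exponential equals $1$ on $L$. Let $t\to+\infty$.

On the left, the terms with $L'\supsetneq L$ tend to zero by (\ref{eq:x}) and the Riemann--Lebesgue lemma.
So the limit is $\int_{L^0}Qf\beta_L\,d\lambda$. On the right, the terms 1) vanish, the terms 2) decrease
exponentially, and the terms 3) give a polynomial in $t$. This polynomial has a limit, so it is constant.
Setting $t=0$, we get
$$\ell_L(Qf)=\int_{L^0}Qf\,\beta_L\,d\lambda .$$
By Lemma \ref{l:normal}, $\omega_0=\beta_L$. \hfill$\square$

\sm

{\bf\punct A verification of formulas (\ref{eq:main})--(\ref{eq:coef}).\label{ss:verify}}
Let $f\in\cP^W$, and take $z_k$, $f_k$ from Lemma \ref{l:interp}. Lemma \ref{l:comm} gives
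$f(Z)X=\sum z_kXf_k(Z)$ on $\cV$. Hence, by (\ref{eq:planch}),
\begin{equation}
\la f(Z)Xv,w\ra=\sum_k\la f_k(Z)v,\,X^*z_k^*w\ra
=\sum_{L}\int_{L^0}\sum_kf_k(\lambda)\,\kappa_\lambda(z_k)\,d\lambda,
\label{eq:first}
\end{equation}
where $\kappa_\lambda$ is the functional attached to the flat $L$.

For each flat $L$ choose a finite nonempty set $\cC(L)$ of generic contours. We take them so close to $L^0$
that no hyperplane disjoint from $L^0$ is crossed on the way, and we make the choice $W$-equivariant. The
integrand in (\ref{eq:first}) is holomorphic on $L^0$. So the integral over $L^0$ equals the average of the
integrals over $C\in\cC(L)$.

On these contours, Lemmas \ref{l:interp} and \ref{l:jets} and the invariance of $f$ give
$$
\sum_kf_k(\lambda)\kappa_\lambda(z_k)=\sum_\mu(D_\mu f)(\mu)
=\sum_{\alpha\in\Delta}f(\lambda+\alpha)\,\kappa_\lambda\bigl(\Pi_\alpha(\lambda)\bigr)+\dots
$$
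The dots stand for terms containing derivatives of $f$ at the points $\lambda+\alpha$ in directions
orthogonal to $L$. Put $L'=L+\alpha$ and shift the variable of integration. Evaluating the left side of
(\ref{eq:first}) by (\ref{eq:planch}), we come to
\begin{multline}
\sum_L\int_{L^0}f(\lambda)\,B_L(Xv,w;\lambda)\,d\lambda=\\
=\sum_{\alpha\in\Delta}\sum_{L'}\frac1{|\cC(L'-\alpha)|}\sum_{C\in\cC(L'-\alpha)}
\int_{C+\alpha}f(\lambda)\,\bigl(T_\alpha(X)\wh v\bigr)_{L'}(\lambda)(w)\,d\lambda+\ell'(f),
\label{eq:second}
\end{multline}
where $\ell'$ is as in Lemma \ref{l:extract}.

So far $f$ is invariant. But the left side of (\ref{eq:second}) and the explicit sum on its right side are
$W$-invariant functionals on $\cP$. The functional $f\mapsto\ell'(f^W)$ has the same form as $\ell'$. So,
after this change of $\ell'$, the identity holds for all $f\in\cP$. Lemma \ref{l:extract} now gives
(\ref{eq:main}) with
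$$
\Res^\alpha_{L',L}=\frac1{|\cC(L'-\alpha)|}\sum_{C\in\cC(L'-\alpha)}\Res_L^{C+\alpha}.
$$

If $L$ has the maximal dimension occurring in the spectrum, then $\wh v_{L'-\alpha}=0$ for all
$L'\supsetneq L$, and we get (\ref{eq:top}). The map (\ref{eq:coef}) commutes with $\frh$ and $K$, since
$\Pi_\alpha\in Z$. It remains to check that its values lie in $\cF_L(\lambda)$.

Take $z\in Z$ equal to $1$ at $\lambda-\alpha$ and to $0$ at all points $\lambda-\beta$ that are not
conjugate to $\lambda-\alpha$. Apply (\ref{eq:top}) to the vector $zv$. Only the terms with
$\lambda-\beta\in W(\lambda-\alpha)$ survive. They are equal to each other, because the densities are
$W$-invariant and the corresponding polynomials $\Pi$ are defined by the same conditions. So
$\Pi_\alpha(\lambda-\alpha)X\wh v_{L-\alpha}(\lambda-\alpha)$ is a multiple of $\wh{Xzv}_L(\lambda)$.
Theorem \ref{th:main} is proved. \hfill$\square$

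\sm

{\bf\punct Proof of Theorem \ref{th:faithful}.}
Let $\cV'$ be the space of $v\in\cV$ such that $\wh v_L=0$ for all $L\in\cL$. By (\ref{eq:top}) it is
$\frg$-invariant. For $v=\pi(\psi)\xi$ and any vector $u$, the function
$$\la\pi(g)v,u\ra=\int_H\psi(h)\,\la\pi(gh)\xi,u\ra\,dh$$
is real analytic on $G$, since $\xi$ is $K_G$-finite and $\psi$ has compact support. Therefore the closure
of $\cV'$ is invariant under the identity component of $G$. This closure is annihilated by the spectral
projector of the set of generic points of $WL_0^0$, and this projector is nonzero. Hence $\cV'=0$.

Now fix $v\in\cV$. By the Cauchy--Schwarz inequality, $\wh v_L\ne0$ if and only if $B_L(v,v;\cdot)\ne0$. So
there are finitely many $L\in\cL$ with $\wh v_L\ne0$. Let $z\in Z$ vanish on all of them. Then
$zv\in\cV'$, and so $zv=0$. Thus $z$ vanishes on each flat $L'$ with $\wh v_{L'}\ne0$. This holds for all
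such $z$, and therefore $L'$ is contained in one of these flats $L$. \hfill$\square$

\sm

{\bf\punct The case of homogeneous spaces.}
The overgroup entered the proofs of Theorems \ref{th:cont} and \ref{th:main} only through Lemma
\ref{l:hol}, formulas (\ref{eq:X-psi}) and (\ref{eq:arthur}), and the existence of adjoint operators $X^*$
on $\cV$. We check these four points for $L^2(H/S)$.

Let $\delta$ be the delta-function at the base point, so that $\Xi=U(\frh_\C)\delta$. We have
$$\la\pi(\psi)\delta,\pi(\psi')\delta\ra=\int_S(\psi'^**\psi)(s)\,ds.$$
So the role of $\cN$ is played by the module generated by the Haar measure of $S$, regarded as a
distribution on $H$. This measure is annihilated by the ideal of $S$ and by the vector fields from $\frs$.
Hence the characteristic variety lies in the conormal bundle of the Zariski closure of $S$, and the module
is holonomic. The measure is given by an algebraic differential form, so it is tempered.

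Formula (\ref{eq:X-psi}) holds because differential operators preserve $\Xi$. For (\ref{eq:arthur}), take
$\psi_1\in\cH$. The identity $\psi_1*(f\cdot\psi)=(f\cdot\psi_1)*\psi$ gives
$$\pi(\psi_1)\,\pi(f\cdot\psi)\xi=f(Z)\,\pi(\psi_1)\,\pi(\psi)\xi .$$
Let $\psi_1$ run through an approximate identity. Since $f(Z)$ is closed, we get (\ref{eq:arthur}). Finally,
the invariant measure on $H/S$ is given by an algebraic volume form defined up to sign. So the formal
adjoint of an algebraic differential operator is again algebraic, and it preserves $\cV$. This proves
Theorem \ref{th:hom}. \hfill$\square$

\end{document}
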